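\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Exact Threshold of Collective Oscillation in Phase Turbulence
under Global Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The onset of collective oscillation in a turbulent medium under weak global
feedback is determined analytically for one-dimensional phase turbulence,
within its Kardar-Parisi-Zhang description and at arbitrary strength of the
nonlinearity. The forced phase equation is shown to have exact Gibbs
distributions whose potential obeys the Korteweg-de Vries equation. This
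structure yields the Langevin equation of the mean field, the threshold and
frequency in closed form for one phase of the feedback, and explicit bounds on
the threshold for every attractive feedback. With a matched second harmonic in
the feedback, it also yields the critical amplitude and the finite-size scaling
function without adjustable parameters.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Global feedback is a standard means of controlling chemical
turbulence~\cite{battogtokh,kim}. Kawamura and Kuramoto~\cite{kk} found
numerically that, in the complex Ginzburg-Landau equation (CGL), a feedback far
too weak to remove the turbulence already makes the mean field oscillate. They
postulated a noisy Stuart-Landau equation (SL) for this field and identified the
threshold with the measured decay rate $\gamma$ of its correlation function.
They left open the derivation of such an equation from the statistics of the
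turbulence. Linear response theory gives a general criterion for thresholds of
this kind, but for chaotic units the response must usually be
measured~\cite{topaj,ott}. Analytical thresholds and fluctuation-response
relations are known for oscillators without spatial
coupling~\cite{strogatz,sarkar26}, and thresholds also for chains obeying
detailed balance~\cite{campa,sarkar20}. We know of no corresponding result for a
turbulent medium.

Here we obtain one for phase turbulence in one dimension, taking as the starting
point its accepted description by the Kardar-Parisi-Zhang (KPZ)
equation~\cite{kpz}. Although detailed balance is broken, this equation turns out
to have exact Gibbs distributions under a family of phase-dependent forces. The
feedback belongs to this family to first order in the mean field. Consequently,
for one phase of the feedback the threshold follows from the transport
coefficients and the \emph{equal-time} variance of the uncontrolled mean field.
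For all other phases it follows from an exact fluctuation-response relation,
which takes the place of the rule $\mu_{\rm c}=\gamma$ of Ref.~\cite{kk}.

The exact distributions are constructed in Sec.~\ref{sec:gibbs}.
Section~\ref{sec:threshold} derives the threshold and the Langevin equation, and
Sec.~\ref{sec:critical} treats the oscillating state and finite-size scaling.
The last section states the limits of these results.

\section{Effective phase equation and its exact distributions}
\label{sec:gibbs}

We consider the CGL on a ring of length $L$,
\begin{equation}
\partial_tW=W+(1+ic_1)\partial_x^2W-(1+ic_2)|W|^2W+\mu\bar W,
\label{eq:cgl}
\end{equation}
where a bar denotes the spatial mean. The phase of the complex number $\mu$ can
be set by a delay in the feedback~\cite{battogtokh}. For small positive
$\epsilon=-(1+c_1c_2)$, the modulus of $W$ stays near one, and its phase $\theta$
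obeys the Kuramoto-Sivashinsky equation~\cite{kuramoto}. At large scales this
phase turbulence is described, in a rotating frame, by
\begin{equation}
\partial_t\theta=\nu\partial_x^2\theta+\lambda(\partial_x\theta)^2
+f(\theta,t)+\sqrt{2D}\,\eta(x,t).
\label{eq:kpz}
\end{equation}
Here $\eta$ is unit white noise, $\lambda=c_2-c_1$, and the positive constants
$\nu$ and $D$ are generated by the chaos. Phase reduction of the feedback term
gives
\begin{equation}
f=\im\bigl(KRe^{-i\theta}\bigr),\qquad
R=\overline{e^{i\theta}},\qquad K=(1-ic_2)\mu .
\label{eq:force}
\end{equation}
We shall use the abbreviations
\begin{equation}
\sigma^2=D/\nu,\qquad \tau=\lambda/\nu,\qquad \omega_0=-\lambda\sigma^4/12 .
\end{equation}

Two premises underlie what follows. The first is Eq.~(\ref{eq:kpz}) itself. For
$f=0$ it is well supported by theory and
simulation~\cite{yakhot,grinstein,roy,vercesi}, but it has not been proved from
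the deterministic CGL. The force is added without renormalization because it is
weak and nearly uniform on the scale of the chaos, and a uniform force only
shifts the frequency. The second premise is the usual mean-field closure for
$L\to\infty$~\cite{topaj,ott}: the medium responds to $KR(t)$ as to an external
field, and $R$ is the sum of this response and of a Gaussian fluctuation of order
$L^{-1/2}$. No expansion in $\lambda$ will be made.

The square in Eq.~(\ref{eq:kpz}) needs a cutoff. Let $\rho\ge0$ be a smooth even
kernel of unit integral, scaled to have support $[-\ell,\ell]$, and put
$\theta_\ell=\rho*\theta$. We read $(\partial_x\theta)^2$ as
$\rho*[(\theta_\ell')^2-\sigma^2\int\rho^2]$ and let $\ell\to0$ before
$L\to\infty$. Cutoffs of this type give the standard KPZ solution up to a
constant drift~\cite{funaki,gubinelli}. Our subtraction selects the frame in
which the uncontrolled local oscillators have zero mean frequency as
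$L\to\infty$.

Let $\av{\cdot}_0$ be the average over periodic $\theta$ with the Gaussian weight
$\exp[-\int(\partial_x\theta)^2dx/2\sigma^2]$, the mean $\bar\theta$ being uniform
modulo $2\pi$. Writing $\delta_x=\delta/\delta\theta(x)$, the generator of
Eq.~(\ref{eq:kpz}) is $\cL=-\cD+\lambda\cA+\cB_f$, where
\begin{align}
\av{\Phi\,\cD G}_0&=D\av{\int\delta_x\Phi\,\delta_xG\,dx}_0,\nonumber\\
\cA G&=\int\Bigl[(\theta_\ell')^2-\sigma^2\!\int\!\rho^2\Bigr]
(\rho*\delta G)\,dx,\qquad
\cB_gG=\int g(\theta(x))\,\delta_xG\,dx .
\label{eq:gen}
\end{align}
The vector field $\cA$ has zero divergence and conserves the Gaussian weight,
since $\int\theta_\ell''(\theta_\ell')^2dx=0$. Hence $\cA$ is antisymmetric, and
$\av{\cdot}_0$ is stationary for $f=0$, as is well known.

The whole analysis depends on one identity. For every smooth $2\pi$-periodic
function $g$ and every functional $\Phi$,
\begin{equation}
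\av{\Phi\,\cA\!\int\! g(\theta)dx}_0
=\sigma^2\av{\cB_g\Phi}_0
+\frac{\sigma^4}{12}\av{\Phi\!\int\! g'''(\theta)dx}_0
+o(1)\|\Phi\|_1 ,
\label{eq:key}
\end{equation}
where $\|\Phi\|_1^2=\av{|\Phi|^2+\int|\delta_x\Phi|^2dx}_0$, and $o(1)$ tends to
zero with $\ell$ uniformly in $\Phi$.

To prove it, let $\zeta$ be the odd periodic function with $\zeta'=\rho-1/L$.
The covariance of $\theta_\ell'(x)$ and $\theta(y)$ is $\sigma^2\zeta(y-x)$, so
that Gaussian integration by parts reads
$\av{\theta_\ell'(x)\Phi}_0=\sigma^2\int\zeta(y-x)\av{\delta_y\Phi}_0dy$.
We apply this to one factor $\theta_\ell'$ on the left of Eq.~(\ref{eq:key}).
The derivative acts on $\Phi$, on $\rho*g'(\theta)$, or on the other factor
$\theta_\ell'$, where it produces $\sigma^2(\int\rho^2-1/L)$. The left side
therefore equals
\begin{equation}
\sigma^2\av{\int Y(y)\,\delta_y\Phi\,dy+X\Phi-\overline{g'(\theta)}\,\Phi}_0 ,
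\label{eq:ibp}
\end{equation}
with
\begin{align}
Y(y)&=\int\zeta(y-x)\,\theta_\ell'(x)\,[\rho*g'(\theta)](x)\,dx,\\
X&=\iint\theta_\ell'(x)\,(\rho\zeta)(y-x)\,g''(\theta(y))\,dx\,dy .
\end{align}
Increments of $\theta$ over a distance $\ell$ are $O(\ell^{1/2})$, and
$\theta_\ell'=O(\ell^{-1/2})$, in every moment. Taylor expansion about
$\theta_\ell(x)$ gives $\rho*g'(\theta)=g'(\theta_\ell)+O(\ell)$, because the
linear term vanishes. Since $\theta_\ell'g'(\theta_\ell)=\partial_xg(\theta_\ell)$,
an integration by parts in $x$ shows that
$Y(y)\to g(\theta(y))-\overline{g(\theta)}$ in mean square. Invariance under a
uniform shift of $\theta$ gives
$\langle\overline{g(\theta)}\int\delta_y\Phi\,dy\rangle_0
=-\langle\overline{g'(\theta)}\,\Phi\rangle_0$. Thus the first and last terms of
Eq.~(\ref{eq:ibp}) combine into $\sigma^2\av{\cB_g\Phi}_0$.

In $X$ we use $\int\rho\zeta=0$ and expand $g''$ about $\theta(x)$, obtaining
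\begin{equation}
X=\int g'''(\theta(x))\,Q(x)\,dx+O(\ell^{1/2}),\qquad
Q(x)=\theta_\ell'(x)\int(\rho\zeta)(y-x)\,[\theta(y)-\theta(x)]\,dy .
\end{equation}
The moments of $Q$ are bounded uniformly in $\ell$, and its covariance is
$O(\ell^2/L^2)$ beyond the distance $2\ell$. As $g'''(\theta(x))$ is continuous
in $x$, the law of large numbers lets us replace $Q$ by its mean, with an error
vanishing in mean square. This mean is
\begin{equation}
\sigma^2\int\rho\,\zeta^2dx\ \longrightarrow\
\sigma^2\int_{-1/2}^{1/2}\zeta^2d\zeta=\frac{\sigma^2}{12}.
\end{equation}
The Schwarz inequality now gives Eq.~(\ref{eq:key}). The constant $1/12$ is
familiar from the treatment of the Cole-Hopf exponential in
Refs.~\cite{funaki,gubinelli}. What we need is its appearance for general $g$.

We can now construct the exact distributions. Let $U(\theta,t)$ be a smooth,
real, $2\pi$-periodic solution of the Korteweg-de Vries (KdV) equation
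\begin{equation}
\partial_tU=\lambda\sigma^2UU'-\frac{\lambda\sigma^4}{12}U''' ,
\label{eq:kdv}
\end{equation}
where primes denote $\partial_\theta$. \emph{Under the force}
\begin{equation}
f=-\sigma^2\left(\nu U'+\lambda U\right),
\label{eq:fU}
\end{equation}
\emph{the density relative to $\av{\cdot}_0$ keeps the Gibbs form}
\begin{equation}
P_t={\rm const}\times\exp\Bigl[-\int_0^LU(\theta(x),t)\,dx\Bigr]
\label{eq:gibbs}
\end{equation}
\emph{at all times if it has this form initially, for any $L$ and $\lambda$.}

Indeed, Eq.~(\ref{eq:gen}) gives $-\av{P\cD G}_0=D\av{P\cB_{U'}G}_0$.
Antisymmetry gives $\av{P\cA G}_0=\av{GP\,\cA\int U dx}_0$, to which we apply
Eq.~(\ref{eq:key}) with $\Phi=GP$. Since $\cB_UP=-P\int UU'dx$, the sum is
\begin{equation}
\av{P\cL G}_0=\av{P\,\cB_{f+DU'+\lambda\sigma^2U}\,G}_0
-\av{GP\!\int\!\Bigl(\lambda\sigma^2UU'-\frac{\lambda\sigma^4}{12}U'''\Bigr)dx}_0
+o(1)\|G\|_1 .
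\end{equation}
The first term vanishes by Eq.~(\ref{eq:fU}), and the second equals
$\av{G\,\partial_tP}_0$ by Eq.~(\ref{eq:kdv}). This is the Fokker-Planck
equation. To see that the remainder does not accumulate, let $E$ be the
difference between the true density at cutoff $\ell$ and $P_t$, and choose $G=E$.
The antisymmetric term drops out, leaving, in mean-square norms,
\begin{equation}
\tfrac12\partial_t\|E\|^2\le-D\|\delta E\|^2
+\sqrt L\max|f|\,\|E\|\,\|\delta E\|+o(1)\|E\|_1 .
\end{equation}
By Gronwall's inequality, $E\to0$ on every finite time interval.

There is an independent check. The normalization of Eq.~(\ref{eq:gibbs}) is fixed
by the band spectrum of the transfer operator
\begin{equation}
H=-\frac{\sigma^2}{2}\partial_\theta^2+U .
\label{eq:H}
\end{equation}
The coefficients in Eq.~(\ref{eq:kdv}) have exactly the ratio for which this
spectrum is conserved~\cite{lax}, as conservation of probability requires.
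Gibbs states of bound interfaces are well known under detailed
balance~\cite{hinrichsen}, which corresponds to $\lambda=0$. Integrable wave
equations are also known to govern height distributions of the unforced KPZ
problem~\cite{quastel}. We have not found
Eqs.~(\ref{eq:kdv})--(\ref{eq:gibbs}) in either context.

\section{Threshold and Langevin equation for the mean field}
\label{sec:threshold}

Without feedback, the mean field has the correlation function
$C(t)=L\av{R^*(0)R(t)}_0$, with
\begin{equation}
S\equiv C(0)=\int_0^Le^{-\sigma^2x(1-x/L)/2}dx\ \longrightarrow\ \frac{4}{\sigma^2}.
\end{equation}
We use the inner product $(F,G)=\av{F^*G}_0$, the unit vector $v=\sqrt{L/S}\,R$,
and the operator $\cG=i\omega_0+\cD-\lambda\cA$. Equation~(\ref{eq:gen}) gives
\begin{equation}
a\equiv(v,\cD v)=\frac DS\ \longrightarrow\ \frac{\nu\sigma^4}{4},\qquad
L\av{\Phi\,\cD R}_0=iD\av{\cB_{e^{i\theta}}\Phi}_0 .
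\label{eq:a}
\end{equation}
With $g=e^{i\theta}$, Eq.~(\ref{eq:key}) therefore says that
$\lambda\cA v=-i\tau\cD v+i\omega_0v$, or
\begin{equation}
\cG v=(1+i\tau)\cD v,\qquad \cG^\dagger v=(1-i\tau)\cD v .
\label{eq:Gv}
\end{equation}
On the mean field, the nonlinearity thus acts as an imaginary diffusion constant
together with a frequency shift.

For $\xi=\re z>0$, put $u=(z+\cG)^{-1}v$ and define $\hat c$ and the memory
function~\cite{mori} $M$ by
\begin{equation}
\hat c(z)=(v,u)=\int_0^\infty e^{-(z+i\omega_0)t}\,\frac{C(t)}{S}\,dt
=\frac{1}{z+M(z)} .
\end{equation}
Since $\xi\|u\|^2+(u,\cD u)=\re\hat c\le\|u\|$, the norm $\|u\|_1$ is bounded
independently of $\ell$. The remainder in Eq.~(\ref{eq:key}) can therefore be
dropped in what follows.

Apply now a weak force $f=\im(he^{-i\theta})$ with $h\propto e^{(z+i\omega_0)t}$.
To first order, the mean of $R$ is $\av{\cB_f(z+\cG)^{-1}R}_0$, in which the term
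with $h^*$ vanishes by phase symmetry. By the complex conjugate of
Eq.~(\ref{eq:a}), this mean equals $\chi h$ with $\chi=(\cD v,u)/2a$. On the other
hand, Eq.~(\ref{eq:Gv}) gives $1-z\hat c=(v,\cG u)=(1+i\tau)(\cD v,u)$. We obtain
the fluctuation-response relation
\begin{equation}
K_*\,\chi(z)=1-z\,\hat c(z),\qquad
K_*=2a(1+i\tau)\ \longrightarrow\ \tfrac12\sigma^4(\nu+i\lambda).
\label{eq:frr}
\end{equation}
The incoherent state is unstable when $K\chi(z)=1$ has a root with $\re z>0$.
With $k=K/K_*$, this condition becomes
\begin{equation}
z=(k-1)\,M(z).
\label{eq:disp}
\end{equation}
The neutral modes lie on the curve $K=K_*/[1-i\omega\hat c(i\omega)]$, with
$\omega$ real. Thus $C(t)$ determines the threshold for every complex $\mu$, and
no response needs to be measured.

To locate the roots we bound $M$ by means of the symmetric part of the generator,
an idea used for driven lattice gases~\cite{landim}. The vector $w=u/\hat c-v$ is
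orthogonal to $v$ and satisfies
\begin{equation}
(z+\cG)w=Mv-\cG v .
\label{eq:w}
\end{equation}
Define $\Sigma(z)$ by $(\cD v,w)=-a(1+i\tau)\Sigma$. We take the inner products of
Eq.~(\ref{eq:w}) with $v$ and with $w$, keeping the real part of the latter.
By Eq.~(\ref{eq:Gv}) they are
\begin{align}
M&=a(1+i\tau)\left[1-(1+i\tau)\Sigma\right],\label{eq:M}\\
\xi\|w\|^2+(w,\cD w)&=a(1+\tau^2)\re\Sigma .\label{eq:energy}
\end{align}
It follows that
\begin{equation}
|\Sigma|^2\le d(\xi)\re\Sigma,\qquad
d(\xi)\equiv\frac1a\sup_{\phi\perp v}
\frac{|(\cD v,\phi)|^2}{\xi\|\phi\|^2+(\phi,\cD\phi)} .
\label{eq:disk}
\end{equation}
The function $d$ is nonincreasing and does not involve $\lambda$. For $\lambda=0$
and $z=\xi$, Eq.~(\ref{eq:w}) gives $(\phi,\cD v)=-(\phi,(\xi+\cD)w)$ for all
$\phi\perp v$, so the supremum is attained at $\phi=w$ by the Schwarz inequality.
Hence $d(\xi)=1-M_{\rm G}(\xi)/a$, where the subscript G refers to the Gaussian
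problem $\lambda=0$.

That problem is explicit. For $L\to\infty$,
\begin{equation}
C_{\rm G}(t)=\int_{-\infty}^\infty e^{-V/2}dx,\qquad
V=\av{[\theta(x,t)-\theta(0,0)]^2}_0=\sigma^2s\,b(x/s),
\end{equation}
where $s=\sqrt{2\nu t}$, and $b(y)$ is the mean of $|y+Z|$ for a standard normal
variable $Z$. Integrating over $t$ at fixed $y=x/s$ gives
\begin{equation}
\hat c_{\rm G}(0)=\frac Ja,\qquad
J=\int_{-\infty}^\infty\frac{dy}{b(y)^3}\le\frac{3\pi}{2},
\end{equation}
the inequality following from $b(y)\ge\max(|y|,\sqrt{2/\pi})$. Next,
$\partial_tV$ is $2D$ times the normal density of variance $s^2$. With
$e^{-V/2}\ge1-V/2$, this gives $-\dot C_{\rm G}/S\ge a(1-\sqrt{8at/\pi})$.
Since $\hat c_{\rm G}\le1/\xi$, we find
$M_{\rm G}\ge\xi(1-\xi\hat c_{\rm G})\ge a(1-\sqrt{2a/\xi})$. Altogether,
\begin{equation}
d(\xi)\le\min\left(1-1/J,\ \sqrt{2a/\xi}\right).
\label{eq:d}
\end{equation}

By Eq.~(\ref{eq:disk}), $\Sigma$ lies in the disk with diameter $[0,d]$. This
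implies $\re[(1+i\tau)^2\Sigma]\le d$ and $|\Sigma-\frac12|\le\frac12$.
Equation~(\ref{eq:M}) can also be written as
$M=\frac a2(1+\tau^2)-a(1+i\tau)^2(\Sigma-\frac12)$. Hence, throughout the right
half-plane and for every $\lambda$,
\begin{equation}
\re M\ge a/J,\qquad |M|^2\le a(1+\tau^2)\re M .
\label{eq:Mbound}
\end{equation}
No assumption on the decay of $C(t)$ has been used.

Suppose first that $k$ is real. For $k\le1$, the right side of
Eq.~(\ref{eq:disp}) has nonpositive real part, so there is no growing mode. For
$k>1$, it maps the right half-plane holomorphically into a compact subset of
itself. There is then a fixed point by Brouwer's theorem, and only one by the
Schwarz lemma. Its real part is at least $(k-1)a/J$, and it tends to zero as
$k\to1$. \emph{Along this ray the incoherent state therefore loses stability
exactly at}
\begin{equation}
\mu_{\rm c}=\frac{\sigma^4(\nu+i\lambda)}{2(1-ic_2)}
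=\frac{8\,[\nu+i(c_2-c_1)]}{(1-ic_2)\,S^2},
\label{eq:muc}
\end{equation}
\emph{and the collective frequency differs from the mean local frequency by
$\omega_0=-\lambda\sigma^4/12$.}

For a general phase of $K$ we obtain bounds on both sides.
Equation~(\ref{eq:Mbound}) gives $|M|\le\sqrt{J(1+\tau^2)}\,\re M$, so that
$\re[(k-1)M]<0$ whenever $|k|\sqrt{J(1+\tau^2)}<1$. The incoherent state is thus
linearly stable if
\begin{equation}
|K|<2a/\sqrt J .
\label{eq:lower}
\end{equation}
Conversely, put $\Delta=K-K_*$, so that Eq.~(\ref{eq:disp}) reads
\begin{equation}
z=\tfrac12\Delta\left[1-(1+i\tau)\Sigma(z)\right].
\label{eq:disp2}
\end{equation}
On the half-plane $\re z\ge\re\Delta/6>0$ we have
$|\Sigma|\le\sqrt{12a/\re\Delta}$ by Eq.~(\ref{eq:d}). The right side of
Eq.~(\ref{eq:disp2}) maps this half-plane into a bounded part of itself if
\begin{equation}
(\re\Delta)^3>27\,a\,(1+\tau^2)\,|\Delta|^2 ,
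\label{eq:upper}
\end{equation}
and a growing mode then exists. Every ray with $\re K>0$ therefore has a finite
nonzero threshold. This includes the real $\mu$ studied in Ref.~\cite{kk}.

These bounds show why the transition comes long before the suppression of
turbulence. In the Kuramoto-Sivashinsky equation, phase, length and time scale as
$\epsilon$, $\epsilon^{-1/2}$ and $\epsilon^{-2}$~\cite{kuramoto}. Hence
$\nu\propto\epsilon$, $\sigma^2\propto\epsilon^{5/2}$, $a\propto\epsilon^6$ and
$\tau\propto\epsilon^{-1}$. The threshold~(\ref{eq:muc}) vanishes as
$\epsilon^5$. For real $\mu$, Eqs.~(\ref{eq:lower}) and (\ref{eq:upper}) place it
between constant multiples of $\epsilon^6$ and $\epsilon^4$. By contrast, the
uniform oscillation is stabilized only when the feedback overcomes the largest
linear growth rate, which is of order $\epsilon^2$. The separation also confirms
that the force is weak on the scale of the chaos, as assumed in
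Sec.~\ref{sec:gibbs}.

We turn to the fluctuations below threshold. The amplitude
$A=Re^{-i\omega_0t}$ satisfies $A=A_0+K\chi A$, where the free fluctuation $A_0$
has the spectrum $2\re\hat c(i\omega)/N$. Here $N=L/S$ counts the coherence cells
in the ring. Multiplying by $z+M$ and using Eq.~(\ref{eq:frr}), we arrive at
\begin{equation}
\dot A=(k-1)\int_{-\infty}^t\tilde M(t-t')A(t')\,dt'+\varphi(t),
\label{eq:gle}
\end{equation}
where $\tilde M$ has the Laplace transform $M$, and the random force $\varphi$
has the spectrum $2\re M(i\omega)/N$. The feedback thus \emph{multiplies} the
entire damping kernel by $1-K/K_*$.

For real $k<1$, the spectrum of $A$ is
$2\re[i\omega+(1-k)M]^{-1}$ divided by $N(1-k)$. The function $[z+(1-k)M]^{-1}$
is analytic and bounded in the right half-plane and behaves as $1/z$ at infinity.
Integration over $\omega$ therefore gives
\begin{equation}
\av{|R|^2}=\frac{1}{N(1-k)}
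\end{equation}
along the whole stable part of the ray.

The ansatz of Ref.~\cite{kk}, in which the feedback simply adds to a fixed
damping rate, corresponds here to setting $\Sigma=0$. It can fail badly. For
$\lambda=0$ we have $V\le\sigma^2(|x|+s)$, so that
$C_{\rm G}(t)\ge S\exp(-\sigma^2\sqrt{\nu t/2})$. The rate $\gamma$ is then zero,
while the threshold is $K=\nu\sigma^4/2$. In general, writing the growth rate as
$\re z=\frac12\re K-\gamma_{\rm eff}$, we find from Eq.~(\ref{eq:disp2})
\begin{equation}
\gamma_{\rm eff}=a+\tfrac12\re\left[(K-K_*)(1+i\tau)\Sigma(z)\right].
\end{equation}
Memory therefore makes the apparent damping depend on the feedback. A dependence
of this sort was reported, without explanation, for complex $\mu$ in
Ref.~\cite{kk}.

\section{Oscillating state and critical behavior} \label{sec:critical}

The nonlinear term of Eq.~(\ref{eq:kdv}) generates harmonics. The solution can
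therefore be continued beyond threshold if the feedback contains them too.
Nonlinear global feedback is an established way of designing such
couplings~\cite{kobayashi}. Adding $\mu_n\overline{W^n}(W^*)^{n-1}$ with $n\ge2$
to Eq.~(\ref{eq:cgl}), and writing $\mu_1=\mu$, gives
\begin{equation}
f=\sum_{n\ge1}\im\bigl(K_nR_ne^{-in\theta}\bigr),\qquad
R_n=\overline{e^{in\theta}},\qquad K_n=(1-ic_2)\mu_n .
\end{equation}
We choose, with $k$ real,
\begin{equation}
K_n=\tfrac12k\sigma^4(n\nu+i\lambda).
\label{eq:Kn}
\end{equation}
Then $K_1=kK_*$. The linear problem for $R_n$ is that of
Sec.~\ref{sec:threshold} for the field $n\theta$, whose parameters are
$n^2\sigma^2$, $\lambda/n$ and $nK_n$. Its threshold is $k=n^2$, so the first
instability is still that of $R_1=R$ at $k=1$.

Let $p(\theta)=(2\pi)^{-1}\sum_{n=-\infty}^\infty R_ne^{-in\theta}$ be the phase
distribution in the infinite system. The choice~(\ref{eq:Kn}) makes $f$ equal to
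the force~(\ref{eq:fU}) with
\begin{equation}
U=-\tfrac14k\sigma^2(2\pi p-1).
\label{eq:sc}
\end{equation}
In the state~(\ref{eq:gibbs}) with $L\to\infty$, $p$ is the square of the
normalized ground state of $H$. We thus need a KdV solution which is related to
its own ground state by Eq.~(\ref{eq:sc}).

A cnoidal wave has this property. Let $\mathsf K$ and $\mathsf E$ be the complete
elliptic integrals with parameter $m$, let $q$ be the nome, and put
$\beta=\mathsf K/\pi$ and $\psi=\dn(\beta(\theta-\Omega t)\,|\,m)$. The function
$\psi$ is positive and $2\pi$-periodic, the mean of $\psi^2$ is
$\mathsf E/\mathsf K$, and
\begin{equation}
\psi''=\beta^2\left[(2-m)\psi-2\psi^3\right],\qquad
(\psi^2)'''=\beta^2\left[4(2-m)-12\psi^2\right](\psi^2)' .
\end{equation}
Take $U=\sigma^2(k/4-\beta^2\psi^2)$. By the first relation, $\psi$ is a positive
eigenfunction of $H$, and hence its ground state. Thus
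$2\pi p=(\mathsf K/\mathsf E)\psi^2$, and Eq.~(\ref{eq:sc}) fixes $k$. By the
second relation, the terms $\psi^2U'$ cancel in Eq.~(\ref{eq:kdv}), which then
fixes $\Omega$. The amplitude follows from the Fourier series
\begin{equation}
\psi^2=\frac{\mathsf E}{\mathsf K}+\frac{2\pi^2}{\mathsf K^2}
\sum_{n\ge1}\frac{nq^n}{1-q^{2n}}\cos n(\theta-\Omega t).
\end{equation}
The result is an exact branch of collective oscillations,
\begin{equation}
k=\frac{4\mathsf K\mathsf E}{\pi^2},\qquad
|R|=\frac4k\,\frac{q}{1-q^2},\qquad
\Omega=\omega_0\Bigl[3k-\frac{4(2-m)\mathsf K^2}{\pi^2}\Bigr].
\label{eq:branch}
\end{equation}
The Schwarz inequality gives $k>1$ for $0<m<1$, and $k$ runs from $1$ to
$\infty$ over this interval. Along the whole branch the phase remains a rough
random field, with the same local roughness $\sigma^2$ as without feedback.
For small $m$ we have $k\simeq1+m^2/32$, $|R|\simeq m/4$ and
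$\Omega\simeq\omega_0(1-3m^2/32)$. Hence
\begin{equation}
|R|^2\simeq2(k-1),\qquad \Omega\simeq\omega_0\left(1-\tfrac32|R|^2\right).
\label{eq:onset}
\end{equation}
The exponent $1/2$ found numerically in Ref.~\cite{kk} is here derived, together
with its prefactor.

Finally we determine the noisy SL. This step uses the standard reduction to the
critical mode. It assumes, in addition to our two premises, that correlation and
response functions up to third order are integrable in time. By phase symmetry
$R_n=O(R^n)$, and the terms with $n\ge3$ act on $R$ only at fifth order or
higher. They may be omitted, so that \emph{only $K_1$ and $K_2$ need to satisfy}
Eq.~(\ref{eq:Kn}).

For slow $A$, Eq.~(\ref{eq:gle}) supplies the linear term and the noise. The one
complex cubic coefficient is fixed by the two relations~(\ref{eq:onset}). We find
\begin{align}
\dot A&=M(0)\left(k-1-\tfrac12|A|^2\right)A-\tfrac32i\omega_0|A|^2A+\varphi(t),
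\label{eq:sl}\\
\av{\varphi(t)\varphi^*(t')}&=\frac{2\re M(0)}{N}\,\delta(t-t').
\end{align}
Since $\re M(0)\ge a/J$, the bifurcation is supercritical for every $\lambda$,
and the small oscillation is stable. The radial drift and the noise intensity are
both proportional to $\re M(0)$. This coefficient, the only one not known in
closed form, therefore cancels from the stationary density of $r=|A|$:
\begin{equation}
P_{\rm st}(r)\,dr\propto
\exp\left\{N\left[(k-1)r^2-\tfrac14r^4\right]\right\}r\,dr,
\qquad N=\frac{\sigma^2L}{4}.
\end{equation}
Consequently,
\begin{equation}
\av r=N^{-1/4}F\bigl((k-1)N^{1/2}\bigr),\qquad
F(y)=\frac{\int_0^\infty x^2e^{yx^2-x^4/4}dx}{\int_0^\infty x\,e^{yx^2-x^4/4}dx},
\end{equation}
with $F(0)=\sqrt{2/\pi}\,\Gamma(3/4)$. The form of this law is that of
Refs.~\cite{pikovsky,kk}. Its critical point and both of its scale factors are
now determined.

\section{Concluding remarks} \label{sec:remarks}

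Within the KPZ description of phase turbulence, the onset of collective
oscillation has been derived without a phenomenological equation for the mean
field. For the linear feedback of Eq.~(\ref{eq:cgl}) we obtained the
fluctuation-response relation~(\ref{eq:frr}), the Langevin
equation~(\ref{eq:gle}), the closed threshold~(\ref{eq:muc}), and the
bounds~(\ref{eq:lower}) and (\ref{eq:upper}). With matched harmonics we also
obtained the oscillating state and its critical behavior. The same formulas apply
to a weakly noisy medium on the stable side of the Benjamin-Feir line, where
Eq.~(\ref{eq:kpz}) follows directly from phase reduction with $\nu=1+c_1c_2$.

Three questions remain open. First, the threshold is in closed form for only one
phase of $\mu$, which is not real when $c_1c_2<0$. For real $\mu$ we have the
bounds and the exact expression in terms of $C(t)$. KPZ scaling suggests
$\mu_{\rm c}\propto\epsilon^5$ there too, but we have not proved it. Second, we
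have not determined the cubic coefficient for $K_2=0$. Third, the argument needs
a phase field without defects and with a Gaussian stationary state. It therefore
covers neither two dimensions nor the defect turbulence at $c_1=-c_2=2$ that was
simulated in Ref.~\cite{kk}.

No simulations were carried out for this work. A direct test would measure $\nu$
and the variance $S=L\av{|\bar W|^2}$ in the uncontrolled CGL near the
Benjamin-Feir line, with $L\gg S$. Equations~(\ref{eq:muc}) and (\ref{eq:onset})
then leave nothing to be fitted.

\end{document}
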